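\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Se}{\mathbb S}
\newcommand{\DD}{\mathsf D}
\newcommand{\bd}{\mathsf D^{\mathrm b}}
\newcommand{\Mod}{\mathsf{Mod}\,}
\newcommand{\fmod}{\mathsf{mod}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
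\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title[Self-extensions and preprojective algebra structures]
{Self-extensions and preprojective algebra structures on skew-group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Thibault: for a finite subgroup $G$ of
$SL(n_1,k)\times SL(n_2,k)$, no higher preprojective algebra is Morita
equivalent to $k[x_1,\ldots,x_{n_1+n_2}]\#G$. The degree $0$ part of a higher
preprojective algebra is a finite-dimensional module with self-extensions in
at most one positive degree. Over the skew-group algebra, taking traces shows
that every non-zero finite-dimensional module has self-extensions in both
degrees $n_1$ and $n_1+n_2$.

The proof applies to every finite subgroup of $SL(n,k)$ fixing a non-zero
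alternating form of degree strictly between $0$ and $n$. The same method
recovers Thibault's companion theorem on tensor products of Calabi--Yau
algebras, without the Koszul hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The preprojective algebra of a quiver goes back to Gel$'$fand and Ponomarev
\cite{GP79}. Its description as a tensor algebra, due to Baer, Geigle and
Lenzing \cite{BGL87}, is the one that extends to higher Auslander--Reiten
theory \cite{IO13,HIO14}: to a $d$-representation-infinite algebra $\Lambda$
one attaches the higher preprojective algebra
\[
  \Pi(\Lambda)=T_\Lambda\Ext^d_\Lambda(D\Lambda,\Lambda).
\]
For $d=1$, the McKay correspondence relates these algebras to quotient
singularities. Up to Morita equivalence, $k[x,y]\#G$ is the preprojective
algebra of an extended Dynkin quiver whenever $G<SL(2,k)$ is finite and
non-trivial \cite{RVdB89}. Amiot, Iyama and Reiten \cite{AIR15} obtained a
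similar statement for a family of cyclic groups in every dimension. This leads
to the following problem, where $R=k[x_1,\ldots,x_n]$.

\begin{question*}
Which finite groups $G<SL(n,k)$ have the property that the Morita class of
$R\#G$ contains a higher preprojective algebra?
\end{question*}

Thibault found a general obstruction \cite[Theorem A]{Thi20}. The purpose of
this paper is to give a short proof of it.

\begin{thma}[Corollary \ref{cor:main}]
Let $n=n_1+n_2$ with $n_1,n_2\geq 1$, and let $G<SL(n,k)$ be a finite group
conjugate to a subgroup of $SL(n_1,k)\times SL(n_2,k)$. Then no higher
preprojective algebra is Morita equivalent to $R\#G$.
\end{thma}

The proof consists of two observations about finite-dimensional modules.
\begin{enumerate}
\item Over $\Pi=\Pi(\Lambda)$, the module $\Lambda$ satisfies
$\Ext^j_\Pi(\Lambda,\Lambda)=0$ for $j\neq 0,d+1$
(Proposition \ref{prop:vanishing}).
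\item Over $R\#G$, a non-zero $G$-invariant alternating $j$-form gives a
non-zero class in $\Ext^j_{R\#G}(M,M)$ for every finite-dimensional $M\neq 0$
(Proposition \ref{prop:forms}).
\end{enumerate}
A group as in Theorem A fixes forms of the two degrees $n_1$ and $n$. Hence no
module over $R\#G$ can correspond to $\Lambda$. Since the decomposition of
$k^n$ serves only to produce a form, the argument also covers some groups
acting irreducibly (Theorem \ref{thm:forms} and Example \ref{ex:symplectic}).

A variant of (2) gives a second result. For Koszul algebras it is
\cite[Theorem B(b)]{Thi20}.

\begin{thmb}[Theorem \ref{thm:tensor}]
Let $A^1$ and $A^2$ be bimodule Calabi--Yau algebras of positive dimensions.
Then no higher preprojective algebra is Morita equivalent to
$A^1\otimes_k A^2$.
\end{thmb}

The argument in \cite{Thi20} starts from the superpotential of \cite{BSW10}.
It shows that the superpotential has preprojective degree $1$, and factors a
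summand into two cycles, one of which must have degree $0$. A separate argument
transports preprojective structures along Morita equivalences. Later work of
Dramburg and Gasanova classifies the groups admitting a \emph{cut}, that is, a
preprojective grading induced by a grading of the McKay quiver. This is done
for abelian groups in \cite{DG24a,DG24b} and for subgroups of $SL(3,k)$ in
\cite{DG25,Dra25}. All of these arguments assign preprojective degrees to
arrows or paths, which need not be homogeneous for a given preprojective
grading. Dramburg and Sand\o y \cite{DS24} reduce arbitrary gradings to cuts
under an acyclicity hypothesis, and the general case is listed as open in
\cite{Dra25}. The proof below uses no superpotential, no quiver and no grading
on $R\#G$, so this issue does not arise. It does not use the Calabi--Yau
property of $\Pi$ or of $R\#G$ either.

Both observations have well-known sources. The first is a form of the
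Artin--Schelter regularity of $\Pi$ over $\Lambda$, studied by Minamoto and
Mori \cite{MM11}. It also reflects the Koszul duality between preprojective
algebras and trivial extensions, for which see \cite{HLW19,HS21}. The second
adapts the trace argument of Mukai and Artamkin \cite{Muk84,Art89}, which
splits $H^j(X,\mathcal O_X)$ off $\Ext^j_X(E,E)$ for a vector bundle $E$; see
\cite[Section 10.1]{HL10}. What we add is that together they imply Theorem A.
Both are proved in full below.

Section 2 contains the definitions. In Section 3 we prove (1) and deduce a
necessary condition for being Morita equivalent to a higher preprojective
algebra. Section 4 applies it to tensor products, proving Theorem B. Section 5
applies it to skew-group algebras, proving (2) and Theorem A. A reader
interested only in Theorem A may skip Sections 2.2 and 4.

\subsection*{Notation}
As in \cite{Thi20}, the ground field $k$ is algebraically closed of
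characteristic $0$. Algebras are non-zero unital $k$-algebras, modules are left
modules, and Morita equivalences are $k$-linear. Unadorned tensor products are
over $k$. We write $D=\Hom_k(-,k)$ and $B^e=B\otimes B^{\mathrm{op}}$. The
categories of all modules and of finitely generated modules over $B$ are
$\Mod B$ and $\fmod B$, and $\DD(B)$ is the derived category of $\Mod B$. All
$\Ext$-groups are taken in ungraded module categories.

\section{Preliminaries}

\subsection{Higher preprojective algebras}
Let $\Lambda$ be a finite-dimensional algebra of finite global dimension $d$.
The functor $\Se_d=(D\Lambda\Lotimes_\Lambda-)[-d]$ is an autoequivalence of
$\bd(\fmod\Lambda)$ with quasi-inverse
\[
  \Se_d^{-1}=\RHom_\Lambda(D\Lambda,-)[d]
  \cong\RHom_\Lambda(D\Lambda,\Lambda)[d]\Lotimes_\Lambda-.
\]
We denote by $\Theta$ the $\Lambda$-bimodule
$\Ext^d_\Lambda(D\Lambda,\Lambda)$.

\begin{definition}[{\cite[Definition 2.7]{HIO14}; \cite[Definition 2.11]{IO13}}]
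The algebra $\Lambda$ is \emph{$d$-representation-infinite} if the cohomology
of $\Se_d^{-\ell}(\Lambda)$ is concentrated in degree $0$ for all $\ell\geq 0$.
A \emph{higher preprojective algebra} is an algebra of the form
\[
  \Pi=\Pi(\Lambda)=T_\Lambda\Theta
  =\bigoplus_{\ell\geq 0}\Theta^{\otimes_\Lambda\ell}
\]
with $\Lambda$ a $d$-representation-infinite algebra, for some $d$.
\end{definition}

For $\ell=1$, the condition says that
$\RHom_\Lambda(D\Lambda,\Lambda)[d]\cong\Theta$. Thus $\Se_d^{-\ell}(\Lambda)$
is the $\ell$-th derived tensor power of $\Theta$, and the remaining conditions
say that the derived tensor powers agree with the ordinary ones. In particular,
\begin{equation}\label{eq:theta}
  \Theta\cong\Se_d^{-1}(\Lambda)
  \qquad\text{and}\qquad
  \Tor_i^\Lambda(\Pi,\Theta)=0\quad\text{for all } i>0.
\end{equation}

\subsection{Calabi--Yau algebras}

\begin{definition}[\cite{Gin06}]
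An algebra $B$ is \emph{bimodule $m$-Calabi--Yau} if it has a bounded
resolution by finitely generated projective $B^e$-modules and
$\RHom_{B^e}(B,B^e)\cong B[-m]$ in $\DD(B^e)$. We call $m$ its
\emph{dimension}.
\end{definition}

The definition in \cite{Thi20} asks for a self-dual resolution, and implies
this one. For any bimodule $N$ over such an algebra we have
\[
  \RHom_{B^e}(B,N)\cong\RHom_{B^e}(B,B^e)\Lotimes_{B^e}N
  \cong B\Lotimes_{B^e}N[-m].
\]
Taking cohomology in degree $m$ gives the following case of Van den Bergh
duality \cite{VdB98}, which is natural in $N$:
\begin{equation}\label{eq:vdb}
  \Ext^m_{B^e}(B,N)\cong N/[B,N].
\end{equation}
Here $[B,N]$ is the span of the elements $bx-xb$ with $b\in B$ and $x\in N$.

\section{Self-extensions over preprojective algebras}

Let $\Lambda$ be $d$-representation-infinite and $\Pi=\Pi(\Lambda)$. We put
$\Pi_+=\bigoplus_{\ell\geq 1}\Theta^{\otimes_\Lambda\ell}$ and regard
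$\Lambda=\Pi/\Pi_+$ as a $\Pi$-module.

\begin{proposition}\label{prop:vanishing}
We have $\Ext^j_\Pi(\Lambda,\Lambda)=0$ for every $j>0$ other than $d+1$.
\end{proposition}

\begin{proof}
Multiplication identifies $\Pi\otimes_\Lambda\Theta$ with $\Pi_+$. By
\eqref{eq:theta}, the functor $\Pi\otimes_\Lambda-$ therefore takes a
projective resolution of the $\Lambda$-module $\Theta$ to a projective
resolution of the $\Pi$-module $\Pi_+$. Using adjunction, and then applying the
equivalence $\Se_d$, we get
\[
  \Ext^{j-1}_\Pi(\Pi_+,\Lambda)\cong\Ext^{j-1}_\Lambda(\Theta,\Lambda)
  \cong\Hom_{\bd(\fmod\Lambda)}(\Lambda,D\Lambda[j-1-d]).
\]
The last space is zero unless $j=d+1$. For $j>0$, the exact sequence
$0\to\Pi_+\to\Pi\to\Lambda\to 0$ shows that $\Ext^j_\Pi(\Lambda,\Lambda)$ is a
quotient of the first space.
\end{proof}

\begin{corollary}\label{cor:criterion}
An algebra $A$ which is Morita equivalent to a higher preprojective algebra has
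a finite-dimensional module $M\neq 0$ such that $\Ext^j_A(M,M)\neq 0$ for at
most one $j>0$.
\end{corollary}

\begin{proof}
Let $F\colon\Mod\Pi\to\Mod A$ be an equivalence and put $M=F(\Lambda)\neq 0$.
As a vector space, $M\cong\Hom_\Pi(F^{-1}(A),\Lambda)$. This is
finite-dimensional because $F^{-1}(A)$ is finitely generated. Since $F$
preserves $\Ext$-groups, Proposition \ref{prop:vanishing} finishes the proof.
\end{proof}

\section{Tensor product of Calabi--Yau algebras}

We first show that a Calabi--Yau tensor factor forces self-extensions in the
degree equal to its dimension.

\begin{proposition}\label{prop:cy}
Let $B$ be bimodule $m$-Calabi--Yau and let $C$ be any algebra. Then
$\Ext^m_{B\otimes C}(M,M)\neq 0$ for every finite-dimensional
$B\otimes C$-module $M\neq 0$.
\end{proposition}

\begin{proof}
Choose a projective bimodule resolution $P_\bullet\to B$ and a cocycle
$\xi\colon P_m\to B$ whose class corresponds to $1\in B/[B,B]$ under
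\eqref{eq:vdb}. The augmented resolution splits as a complex of right
$B$-modules. Hence $P_\bullet\otimes_BM$ is a resolution of $M$ by
$B\otimes C$-modules, where $C$ acts on the factor $M$. The cocycle
$\xi\otimes_BM\colon P_m\otimes_BM\to M$ thus defines a morphism $M\to M[m]$ in
$\DD(B\otimes C)$. It is enough to show that its image in $\DD(B)$ is non-zero.

Over $B$, the resolution $P_\bullet\otimes_BM$ is projective, and
\[
  \Hom_B(P_\bullet\otimes_BM,M)\cong\Hom_{B^e}(P_\bullet,\End_kM).
\]
This isomorphism sends $\xi\otimes_BM$ to $\rho\circ\xi$, where
$\rho\colon B\to\End_kM$ is the action. By the naturality of \eqref{eq:vdb},
the class of $\rho\circ\xi$ corresponds to the class of $\rho(1)=\id_M$ in
$\End_kM/[B,\End_kM]$. The latter class is non-zero, since commutators have
trace $0$ and $\tr(\id_M)=\dim_kM\neq 0$ in $k$.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $A^i$ be bimodule $n_i$-Calabi--Yau with $n_i\geq 1$, for $i=1,2$. Then no
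higher preprojective algebra is Morita equivalent to $A=A^1\otimes A^2$.
\end{theorem}

\begin{proof}
Let $P^i_\bullet$ be a bounded resolution of $A^i$ by finitely generated
projective bimodules. Then $P^1_\bullet\otimes P^2_\bullet$ is such a
resolution of $A$, and its bimodule dual is the tensor product of the duals of
the two factors. By the K\"unneth formula, $A$ is bimodule
$(n_1+n_2)$-Calabi--Yau.

Apply Proposition \ref{prop:cy} with $(B,C)=(A^1,A^2)$ and with $(B,C)=(A,k)$.
It shows that every non-zero finite-dimensional $A$-module has self-extensions
in the two distinct positive degrees $n_1$ and $n_1+n_2$. The claim follows
from Corollary \ref{cor:criterion}.
\end{proof}

\section{Preprojective algebra structure on skew-group algebras}

Let $V$ be the vector space with basis $x_1,\ldots,x_n$, so that $R$ is the
symmetric algebra of $V$, and let $G<GL(V)$ be finite. The skew-group algebra
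$A=R\#G$ is the space $R\otimes kG$ with the product
$(r\otimes g)(s\otimes h)=r\,g(s)\otimes gh$. An $A$-module is thus an
$R$-module $M$ with a linear action of $G$ such that $g(rm)=g(r)\,g(m)$. By an
\emph{invariant $j$-form} we mean an element of $\Hom_G(\Wedge{j}V,k)$, where
$k$ is the trivial representation.

\subsection{Invariant forms and self-extensions}

\begin{proposition}\label{prop:forms}
For every finite-dimensional $A$-module $M\neq 0$ and every $j\geq 0$, there is
an injective linear map
\[
  \Hom_G(\Wedge{j}V,k)\longrightarrow\Ext^j_A(M,M).
\]
\end{proposition}

\begin{proof}
The Koszul complex $R\otimes\Wedge{\bullet}V\otimes R$ on the regular sequence
$(x_i\otimes 1-1\otimes x_i)_i$ resolves $R$ by free right $R$-modules.
Applying $-\otimes_RM$ therefore gives a resolution
$R\otimes\Wedge{\bullet}V\otimes M$ of $M$, with differential
\[
  r\otimes(v_0\wedge\cdots\wedge v_j)\otimes m\longmapsto
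  \sum_{i=0}^j(-1)^i\,(rv_i\otimes w_i\otimes m-r\otimes w_i\otimes v_im),
\]
where $w_i$ denotes $v_0\wedge\cdots\wedge v_j$ with $v_i$ omitted. Let $R$ act
on the first factor and $G$ act diagonally. The differential and the
augmentation $r\otimes m\mapsto rm$ are then $A$-linear. The terms are the
modules $A\otimes_{kG}(\Wedge{j}V\otimes M)$, which are projective because $kG$
is semisimple. Hence $\Ext^\bullet_A(M,M)$ is the cohomology of the complex
\[
  \Hom_G(\Wedge{\bullet}V,\End_kM),\qquad
  (\delta f)(v_0\wedge\cdots\wedge v_j)=\sum_{i=0}^j(-1)^i\,[v_i,f(w_i)].
\]
Here $G$ acts on $\End_kM$ by conjugation, and $v_i$ also denotes the operator
by which it acts on $M$.

If $\alpha$ is an invariant $j$-form, then $\alpha\cdot\id_M$ is a cocycle,
since scalars commute with each $v_i$. Suppose that it is a coboundary. Its
values are then sums of commutators, so taking traces gives
$(\dim_kM)\,\alpha=0$. As $k$ has characteristic $0$, we get $\alpha=0$. Thus
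$\alpha\mapsto[\alpha\cdot\id_M]$ is injective.
\end{proof}

\subsection{Groups fixing a form of intermediate degree}

\begin{theorem}\label{thm:forms}
Let $G<SL(n,k)$ be a finite group with a non-zero invariant $j$-form for some
$0<j<n$. Then no higher preprojective algebra is Morita equivalent to $R\#G$.
\end{theorem}

\begin{proof}
The determinant is a non-zero invariant $n$-form. By Proposition
\ref{prop:forms}, every non-zero finite-dimensional $R\#G$-module has
self-extensions in both degrees $j$ and $n$. Now apply Corollary
\ref{cor:criterion}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $G<SL(n,k)$ be a finite group conjugate to a subgroup of
$SL(n_1,k)\times SL(n_2,k)$, where $n_1,n_2\geq 1$ and $n_1+n_2=n$. Then no
higher preprojective algebra is Morita equivalent to $R\#G$.
\end{corollary}

\begin{proof}
We have $V=V_1\oplus V_2$ as representations of $G$, with $\dim_kV_1=n_1$ and
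$\Wedge{n_1}V_1$ trivial. The projection onto $V_1$ induces a non-zero
invariant form $\Wedge{n_1}V\to\Wedge{n_1}V_1\cong k$. Since $0<n_1<n$, Theorem
\ref{thm:forms} applies.
\end{proof}

\begin{remark}
A positively graded algebra which is bimodule Calabi--Yau of Gorenstein
parameter $1$, and whose degree $0$ part is finite-dimensional, is a higher
preprojective algebra \cite{MM11,HIO14,AIR15}. So Corollary \ref{cor:main} also
excludes every such grading on $R\#G$, and on every algebra Morita equivalent
to it.
\end{remark}

The next example shows that Theorem \ref{thm:forms} covers more groups than
Theorem A.

\begin{example}\label{ex:symplectic}
A finite subgroup of $Sp(2m,k)$ lies in $SL(2m,k)$ and fixes a non-zero
$2$-form. Theorem \ref{thm:forms} therefore applies to it as soon as $m\geq 2$.
For instance, let $\Gamma<SL(2,k)$ be finite and non-abelian, and let
$G=\Gamma^m\rtimes\mathfrak S_m$ act on $V=(k^2)^{\oplus m}$. It fixes the sum
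of the $m$ determinant forms. The $m$ summands of $V$ are pairwise
non-isomorphic irreducible representations of $\Gamma^m$, and $\mathfrak S_m$
permutes them transitively. Hence $V$ is irreducible, and $G$ does not satisfy
the hypothesis of Theorem A.
\end{example}

\begin{remark}
We do not claim a converse to Theorem \ref{thm:forms}. The diagonal subgroup
$C_2\times C_2$ of $SL(3,k)$ has no non-zero invariant form of degree $1$ or
$2$, and yet its skew-group algebra admits no cut \cite{DG24a}.
\end{remark}

\end{document}
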